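\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RN}{\mathbf{R}^N}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\begin{frontmatter}

\title{Optimal growth of the reaction term for global solvability\\ of the combustion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $\partial_tu-a\Delta u=-F(u,v)$, $\partial_tv-b\Delta v=F(u,v)$ in $\RN$ or in a bounded domain with the Neumann condition, where $0<a<b$, $F\geq0$ and $F(0,v)=0$. We prove that a bound $F\leq Ce^{g(v)}$ makes every solution global if
\[
\int_1^\infty\left(\frac{v}{g(v)(\log g(v))^{N/2}}\right)^{\frac ba-1}dv=\infty .
\]
This allows superexponential reaction terms, such as $ue^{v^2}$ when $b<2a$. The condition is optimal: whenever the integral converges, there is a smooth autonomous $F\leq e^{g(v)}$ for which a solution in $\RN$, or in a ball, blows up in finite time. For $g(v)\sim v^\gamma$ the critical exponent is $\gamma=b/(b-a)$.
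\end{abstract}

\end{frontmatter}

\section{Introduction}
This paper concerns the combustion system
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\partial_tu-a\Delta u=-F(u,v),\quad \partial_tv-b\Delta v=F(u,v)&&\mbox{ in }\Omega\times(0,T),\\
&\partial_\nu u=\partial_\nu v=0&&\mbox{ on }\partial\Omega\times(0,T),\\
&u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&&\mbox{ in }\Omega .
\end{aligned}
\right.
\end{equation}
Here $N\geq1$, $a,b>0$, and $\Omega$ is either $\RN$ or a smooth bounded domain. The data $u_0,v_0$ are nonnegative and bounded, and
\begin{equation}\label{eq:F}
F:[0,\infty)^2\to[0,\infty)\mbox{ is locally Lipschitz},\qquad F(0,v)=0 .
\end{equation}
One thinks of $u$ as the concentration of a fuel and of $v$ as the temperature. The fuel stays bounded and is the only source of heat, so one might expect global solvability for every $F$. This is clear if $a=b$, since $u+v$ then solves the heat equation. Our purpose is to show that it is false for every pair $a<b$, and to find exactly how fast $F$ may grow.

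Let us review what is known. The question goes back to R.~H.~Martin. For bounded $\Omega$, global existence was proved by Alikakos \cite{A} for $F=uv^\sigma$ with $\sigma<1+2/N$, by Masuda \cite{M} for all powers, and by Hollis, Martin and Pierre \cite{HMP} for general $F$ of polynomial growth. Haraux and Youkana \cite{HY} treated subexponential growth, and Barabanova \cite{B} treated $ue^{\alpha v}$ with a restriction on the size of $u_0$. For bounds uniform in time in $\RN$ with subexponential growth, see \cite{LRR}. If $a\geq b$, no growth condition is needed; see Martin and Pierre \cite{MP} for $\RN$ and Kanel and Kirane \cite{KK} for bounded domains.

For $a<b$, the closest work is that of Herrero, Lacey and Vel\'azquez \cite{HLV}. They proved global existence in $\RN$, with no restriction on the size of the data, for a class of exponentially growing $F$ that contains $ue^v$. They also suggested that other functions $F(u,v)$ might cause blow-up, and supported this by a linear example. Superexponential growth is discussed as an open problem in the survey \cite{P}; see also \cite[Section 33]{QS}. The known examples of blow-up are of a different kind. They either supply fuel through the boundary \cite{BL}, or have reaction terms that depend on $(x,t)$ and lack the sign structure of \eqref{eq:main} \cite{PS,PS2}. To our knowledge, for $a<b$ there has been neither a global existence theorem for arbitrary data beyond exponential growth, nor an example of blow-up for \eqref{eq:main} under \eqref{eq:F}.

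From now on $0<a<b$, and we write
\[
p:=\frac ba>1,\qquad \kappa:=\frac{N(p-1)}2 .
\]
Let $g:[0,\infty)\to[2,\infty)$ be continuous, strictly increasing and unbounded, and put
\[
I(g):=\int_1^\infty\left(\frac{v}{g(v)(\log g(v))^{N/2}}\right)^{p-1}dv .
\]
The first theorem says that divergence of this integral rules out blow-up.

\begin{theorem}\label{th:global}
Let $I(g)=\infty$ and let $F$ satisfy \eqref{eq:F}. Suppose that for each $A>0$ there is $C_A>0$ such that
\begin{equation}\label{eq:growth}
F(u,v)\leq C_Ae^{g(v)}\qquad\mbox{for }0\leq u\leq A,\ v\geq0 .
\end{equation}
Then, for all nonnegative $u_0,v_0\in L^\infty(\Omega)$, the solution of \eqref{eq:main} is global in time. If $\Omega$ is bounded, it is also bounded on $\Omega\times(0,\infty)$.
\end{theorem}

\begin{remark}
For $g(v)=2+v^\gamma$, we have $I(g)=\infty$ exactly when
\[
\gamma<\frac b{b-a},\qquad\mbox{or}\qquad \gamma=\frac b{b-a}\ \mbox{ and }\ \frac ba\leq1+\frac2N .
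\]
Thus $F=ue^{v^2}$ gives global solutions if $b<2a$, and also if $b=2a$ and $N\leq2$. The case $F=ue^{\alpha v}$ is covered for all $a<b$, all data and all smooth bounded domains.
\end{remark}

The second theorem shows that the condition $I(g)=\infty$ cannot be weakened.

\begin{theorem}\label{th:blowup}
Let $I(g)<\infty$ and let $\Omega$ be $\RN$ or a ball centered at the origin. Then there are $F\in C^\infty([0,\infty)^2)$ with
\[
0\leq F(u,v)\leq\min\{u,1\}\,e^{g(v)}
\]
and positive, smooth, bounded, radial data $u_0,v_0$ such that the solution of \eqref{eq:main} has a finite maximal existence time $T$, and $v(0,t)\to\infty$ as $t\uparrow T$.
\end{theorem}

\begin{remark}
In $\RN$ and in balls, $I(g)=\infty$ is therefore necessary and sufficient for global solvability for all data and all $F$ satisfying \eqref{eq:F} and \eqref{eq:growth}. In particular, the blow-up suggested in {\rm\cite{HLV}} occurs in every dimension and for every $a<b$.
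\end{remark}

\begin{remark}
The function $F$ in Theorem {\rm\ref{th:blowup}} is not of the product form $uf(v)$. We do not decide whether a given product beyond the threshold, such as $ue^{v^2}$ with $b>2a$, produces blow-up.
\end{remark}

Our use of Jensen's inequality is in the spirit of the method of Hisa and Takahashi \cite{HT} for the Hardy parabolic equation, which builds on Robinson and Sier\.z\c{e}ga \cite{RS}. There a heat flow is dominated, through Jensen's inequality, by a flow with larger diffusivity conjugated with a convex function $H$. The result is then estimated near the singularity with logarithmic precision. We use convexity in both directions.

For Theorem \ref{th:global} we take $H(X)=X^{p}$, which turns the Gaussian of diffusivity $b$ into the Gaussian of diffusivity $a$. On each parabolic scale, Jensen's inequality then bounds the heat received by a point in terms of the fuel that the point loses. The idea of comparing these two potentials comes from \cite{MP,HLV}. We pass from averages to pointwise bounds by De Giorgi's iteration, applied to truncations of Lyapunov functionals like those in \cite{HY,B}.

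For Theorem \ref{th:blowup} we take $u$ to be essentially $H(h)$, where $H$ is convex and $h$ is an explicit solution of the heat equation. The convexity defect $aH''(h)|\nabla h|^2$ serves as the reaction term. It lives on a collapsing shell, shaped like the boundary near an irregular point in Petrovskii's criterion \cite{Pe}. The last step is to show that this term is a smooth function of $(u,v)$ alone.

Section \ref{sec:pre} contains basic facts on solutions and on the heat kernel. Theorem \ref{th:global} is proved in Section \ref{sec:global}, and Theorem \ref{th:blowup} in Section \ref{sec:blowup}.

\section{Preliminaries}\label{sec:pre}
The letters $c$ and $C$ denote positive constants that may change from line to line, and $X\asymp Y$ means $cY\leq X\leq CY$.

\subsection{Integral equations and the integral test}
Let $G(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/(4t)}$. Let $P(x,y,t)$ be the Neumann heat kernel of $\partial_t-\Delta$ in $\Omega$, so that $P(x,y,t)=G(x-y,t)$ if $\Omega=\RN$.

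We use the standard local theory; see \cite{P,QS}. Problem \eqref{eq:main} has a unique maximal nonnegative solution on an interval $[0,T)$ that is bounded on compact subintervals and classical for $t>0$. With $f:=F(u,v)$, it satisfies
\begin{equation}\label{eq:duh}
\begin{aligned}
u(x,t)&=\int_\Omega P(x,y,at)u_0(y)\,dy-\int_0^t\!\int_\Omega P(x,y,a(t-s))f(y,s)\,dyds,\\
v(x,t)&=\int_\Omega P(x,y,bt)v_0(y)\,dy+\int_0^t\!\int_\Omega P(x,y,b(t-s))f(y,s)\,dyds .
\end{aligned}
\end{equation}
In particular $0\leq u\leq A:=\|u_0\|_\infty$. If $T<\infty$, then $v$ is unbounded. If $\Omega$ is bounded, then $\int_\Omega(u+v)\,dx$ is constant. We extend $f$ by zero outside $\Omega\times(0,T)$.

Put $M(\tau):=g^{-1}(\tau)$ for $\tau\geq g(0)$, and $M(\tau):=0$ otherwise.

\begin{lemma}\label{lem:test}
$I(g)<\infty$ if and only if $\int_2^\infty(M(\tau)/\tau)^p(\log\tau)^{-\kappa}d\tau<\infty$.
\end{lemma}

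\begin{proof}
Insert $M(\tau)^p=p\int_{\{g(v)<\tau\}}v^{p-1}dv$ and apply Fubini's theorem. The claim follows because $\int_X^\infty\tau^{-p}(\log\tau)^{-\kappa}d\tau\asymp X^{1-p}(\log X)^{-\kappa}$ for $X\geq2$.
\end{proof}

\subsection{Estimates on the heat kernel}
For each fixed $t_*>0$ we have the Gaussian bound (see \cite[Chapter 3]{D})
\begin{equation}\label{eq:gauss}
P(x,y,t)\leq Ct^{-\frac N2}e^{-c|x-y|^2/t},\qquad x,y\in\Omega,\ 0<t\leq t_* .
\end{equation}
We also need the exact constant in the exponent, for which the usual reflection argument suffices.

\begin{lemma}\label{lem:kernel}
For $x,y\in\Omega$ and $0<t\leq t_*$,
\[
G(x-y,t)-Ct^{\frac{1-N}2}\leq P(x,y,t)\leq2G(x-y,t)+Ct^{\frac{1-N}2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is bounded. Choose coordinates $y=(y',y_N)$ in which $0$ is a boundary point nearest to $x$ and $x=de_N$. There is $d_0>0$, depending only on $\Omega$, with the following properties. If $y\in\overline\Omega$, $|y|\leq2d_0$, and either $y\in\partial\Omega$ or $y_N<0$, then $|y_N|\leq C|y|^2$ and $|y'|\geq|y|/2$. If $d<d_0$, then $-x\notin\overline\Omega$. We also have $|\nu(z)+e_N|\leq C|z|$ on $\partial\Omega$.

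Set $Q(y,t):=G(y-x,t)$ if $d\geq d_0$, and $Q(y,t):=G(y-x,t)+G(y+x,t)$ if $d<d_0$. Then
\[
|\partial_\nu Q(z,t)|\leq Ct^{-\frac N2}e^{-c|z|^2/t},\qquad z\in\partial\Omega .
\]
This is clear if $d\geq d_0$ or $|z|>2d_0$, since $z$ is then at distance at least $d_0$ from the poles. In the remaining case $Q$ is even in $y_N$, and the bound follows from
\[
|\partial_\nu Q(z,t)|\leq|z_N|\sup_{\zeta\in\R}|\partial_N^2Q((z',\zeta),t)|+C|z||\nabla Q(z,t)| .
\]

The function $Q-P(x,\cdot,\cdot)$ solves the heat equation in $\Omega$ with zero initial data and boundary flux $\partial_\nu Q$. By \eqref{eq:gauss},
\[
\begin{aligned}
|Q(y,t)-P(x,y,t)|&\leq\int_0^t\!\int_{\partial\Omega}P(y,z,t-s)|\partial_\nu Q(z,s)|\,dS_zds\\
&\leq Ct^{-\frac N2}\left(\int_0^{t/2}s^{-\frac12}ds+\int_{t/2}^t(t-s)^{-\frac12}ds\right)\leq Ct^{\frac{1-N}2}.
\end{aligned}
\]
It remains to check that $G(y+x,t)\leq G(y-x,t)+Ct^{(1-N)/2}$ when $d<d_0$. This is clear if $y_N\geq0$ or $|y|>2d_0$. Otherwise the two Gaussians differ by at most
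$2|y_N|\sup_\zeta|\partial_NG((y',\zeta),t)|\leq C|y|^2t^{-(N+1)/2}e^{-c|y|^2/t}\leq Ct^{(1-N)/2}$.
\end{proof}

The next lemma expresses that the amount of fuel is limited.

\begin{lemma}\label{lem:fuel}
For all $x\in\Omega$ and $t>0$,
\begin{equation}\label{eq:budget}
\int_0^t\!\int_\Omega P(x,y,a(t-s))f(y,s)\,dyds\leq A .
\end{equation}
Moreover, for $z\in\RN$, $t\in\R$, $0<r\leq1$, $K\geq1$ and $\alpha>0$,
\begin{equation}\label{eq:carl}
\int_{t-r^2}^t\int_{B(z,Kr)}f\,dyds\leq CK^Nr^N,\qquad
\int_{t-r^2}^t\int_{\RN}e^{-\alpha|y-z|^2/r^2}f\,dyds\leq C_\alpha r^N .
\end{equation}
\end{lemma}

\begin{proof}
Take the first equation of \eqref{eq:duh} at a time $t'<\min\{t,T\}$, and integrate it against $P(x,\cdot,a(t-t'))$. Since $u\geq0$, letting $t'\uparrow\min\{t,T\}$ gives \eqref{eq:budget}.

Let $r$ be small and $x\in B(z,r)\cap\Omega$. Lemma \ref{lem:kernel} gives $P(x,y,a(t+r^2-s))\geq cr^{-N}$ for $y\in B(z,r)\cap\Omega$ and $t-r^2<s<t$. Hence \eqref{eq:budget} at time $t+r^2$ proves the first bound in \eqref{eq:carl} for $K=1$ and small $r$. The remaining assertions follow by covering.
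\end{proof}

\section{Proof of Theorem \ref{th:global}}\label{sec:global}
Throughout this section we assume \eqref{eq:growth}, and we assume that $\Omega$ is bounded or $T<\infty$. We have to show that $v$ is bounded on $\Omega\times(0,T)$ if $I(g)=\infty$.

For $(x_0,t_0)\in\Omega\times(0,T)$, set
\[
Q_r:=(B(x_0,r)\cap\Omega)\times(t_0-r^2,t_0),\qquad r_j:=e^{-j/2},\qquad
\cA_J:=r_J^{-N-2}\iint_{Q_{r_J}}v\,dxdt .
\]
Here $J$ is an integer with $e^{-J}<t_0$. Constants may depend on the solution, but not on $(x_0,t_0)$. We prepare two lemmas. The first limits the growth of the averages $\cA_J$ and does not use \eqref{eq:growth}.

\begin{lemma}\label{lem:average}
We have
\[
\sum_{J\geq3,\ e^{-J}<t_0}\left(\frac{\cA_J}J\right)^p(\log J)^{-\kappa}\leq C .
\]
\end{lemma}

\begin{proof}
For $j\geq0$, put $I_j:=[t_0-r_j^2,t_0-r_{j+1}^2)$ and
\[
\lambda_j:=\int_{I_j}\int_\Omega P(x_0,y,a(t_0-s))f(y,s)\,dyds .
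\]
Then $\sum_j\lambda_j\leq A$ by \eqref{eq:budget}. Fix $J$. For $(x,t)\in Q_{r_J}$ we split the formula for $v$ in \eqref{eq:duh} as
\[
v=v^{\rm old}+\sum_{j=0}^{J-2}v^{(j)}+v^{\rm new}.
\]
The term $v^{\rm old}$ contains the initial data and the times $s<t_0-1$. The term $v^{(j)}$ contains the times $s\in I_j$, and $v^{\rm new}$ contains the times $s\geq t_0-r_{J-1}^2$.

We have $v^{\rm old}\leq C$. Indeed, if $T<\infty$, this follows from \eqref{eq:gauss} and from \eqref{eq:carl} with $r=1$. If $t_0\leq1$, then $v^{\rm old}\leq\|v_0\|_\infty$. If $\Omega$ is bounded and $t_0>1$, then
\[
v^{\rm old}(x,t)=\int_\Omega P(x,y,b(t-t_0+1))v(y,t_0-1)\,dy\leq C\|u_0+v_0\|_{L^1(\Omega)} .
\]
For $0<t-s\leq r_{J-1}^2$, the bound \eqref{eq:gauss} gives
\[
\int_{B(x_0,r_J)\cap\Omega}P(x,y,b(t-s))\,dx\leq Ce^{-c|y-x_0|^2/r_{J-1}^2}.
\]
By \eqref{eq:carl}, the contribution of $v^{\rm new}$ to $\cA_J$ is therefore at most $C$.

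Now let $0\leq j\leq J-2$ and $s\in I_j$. Then $(1-e^{-1})(t_0-s)\leq t-s\leq t_0-s$, so
\[
P(x,y,b(t-s))\leq Cr_j^{-N}e^{-2\alpha|y-x_0|^2/r_j^2}
\]
for some fixed $\alpha\in(0,1)$. Put $K:=(\alpha^{-1}\log J)^{1/2}$. By \eqref{eq:carl} we have $v^{(j)}\leq C$, and the part of $v^{(j)}$ coming from $|y-x_0|\geq Kr_j$ is at most $Ce^{-\alpha K^2}=C/J$. In particular, the indices $j>J-\log J$ contribute at most $C\log J$ in total.

Suppose in addition that $j\leq J-\log J$. Then $Kr_J\leq KJ^{-1/2}r_j\leq Cr_j$. For $|y-x_0|<Kr_j$ it follows that $|x-y|^2\geq|x_0-y|^2-Cr_j^2$. We apply the upper bound of Lemma \ref{lem:kernel}, the identity $p/b=1/a$, and then the lower bound of the same lemma:
\[
\begin{aligned}
\left(r_j^NP(x,y,b(t-s))\right)^p
&\leq C\exp\left(-\frac{|x_0-y|^2}{4a(t_0-s)}\right)+Cr_j\\
&\leq Cr_j^NP(x_0,y,a(t_0-s))+Cr_j .
\end{aligned}
\]
The measure $r_j^{-N}f\,dyds$ on $B(x_0,Kr_j)\times I_j$ has mass at most $CK^N$ by \eqref{eq:carl}. Jensen's inequality for this measure and for $H(X)=X^p$ yields
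\[
v^{(j)}(x,t)\leq CK^{N(1-\frac1p)}\left(\lambda_j+r_jK^N\right)^{\frac1p}+\frac CJ .
\]

Adding up all the contributions, we obtain
\[
\cA_J\leq C(\log J)^{\frac\kappa p}\sum_{j=0}^{J-1}\lambda_j^{\frac1p}+C(\log J)^{1+\frac N2}.
\]
Since $p>1$, the lemma follows from Hardy's inequality
\[
\sum_{J\geq1}\Bigg(\frac1J\sum_{j=0}^{J-1}\lambda_j^{\frac1p}\Bigg)^p\leq\left(\frac p{p-1}\right)^p\sum_{j\geq0}\lambda_j. \qedhere
\]
\end{proof}

The second lemma shows that a large value of $v$ forces large averages on all intermediate scales.

\begin{lemma}\label{lem:eps}
There are $B>0$ and $\varepsilon_0>0$ with the following property. If $0<r\leq1$, $r^2<t_0$, $L\geq1$ and
\[
r^2e^{g(L+B)}\leq1,\qquad r^{-N-2}\iint_{Q_r}(v+B)\,dxdt\leq\varepsilon_0L,
\]
then $v(x_0,t_0)\leq L$.
\end{lemma}

\begin{proof}
Let $\varphi(u):=1+\delta(u+u^2)$, where $\delta>0$ is so small that
\begin{equation}\label{eq:phi}
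(a+b)^2(\varphi')^2<2ab\,\varphi\varphi''\qquad\mbox{on }[0,A].
\end{equation}
Put $B:=2\varphi(A)/\delta$. Let $w:=(v-k)_+$, where $k=-B$ or $0\leq k\leq L$.

For $r/4\leq\rho<\rho'\leq r$, put $\theta:=(\rho'-\rho)/r$. Take a cut-off function $0\leq\zeta\leq1$ that equals $1$ on $Q_\rho$, vanishes if $|x-x_0|\geq\rho'$ or $t\leq t_0-\rho'^2$, and satisfies $|\nabla\zeta|^2+|\partial_t\zeta|\leq C(\theta r)^{-2}$. Integration by parts with the Neumann condition gives
\[
\begin{aligned}
\frac d{dt}\int_\Omega\varphi(u)w^2\zeta^2
={}&-\int_\Omega\zeta^2\left(a\varphi''w^2|\nabla u|^2+2(a+b)\varphi'w\nabla u\cdot\nabla w+2b\varphi|\nabla w|^2\right)\\
&-2\int_\Omega\zeta\nabla\zeta\cdot\left(a\varphi'w^2\nabla u+2b\varphi w\nabla w\right)
+2\int_\Omega\varphi w^2\zeta\partial_t\zeta\\
&+\int_\Omega\zeta^2fw(2\varphi-\varphi'w).
\end{aligned}
\]
By \eqref{eq:phi}, the first integrand is at least $c\zeta^2(w^2|\nabla u|^2+|\nabla w|^2)$. It absorbs the gradients in the second line by Young's inequality.

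The last integrand is nonpositive where $w\geq B$, hence everywhere if $k=-B$. Where $0<w<B$ we have $v<L+B$, so there it is at most $Ce^{g(L+B)}\leq Cr^{-2}$.

Put $q:=1+2/N$ and $d\mu:=r^{-N-2}dxdt$. We integrate in time and apply the Gagliardo--Nirenberg inequality
$\|\psi\|_{L^{2q}(\Omega)}^{2q}\leq C\|\psi\|_{H^1(\Omega)}^2\|\psi\|_{L^2(\Omega)}^{4/N}$ to $\psi=w\zeta$. This gives
\begin{equation}\label{eq:cacc}
\left(\int_{Q_\rho}w^{2q}d\mu\right)^{\frac1q}\leq C\theta^{-2}\int_{Q_{\rho'}}w^2d\mu+C\mu(Q_{\rho'}\cap\{w>0\}),
\end{equation}
where the last term is absent if $k=-B$.

First take $k=-B$, and let $Z(\rho):=\|v+B\|_{L^2(Q_\rho,\mu)}$. Interpolating $L^2$ between $L^1$ and $L^{2q}$, and using \eqref{eq:cacc} and Young's inequality, we find
\[
Z(\rho)\leq\tfrac12Z(\rho')+C\theta^{-\beta}\varepsilon_0L
\]
for some $\beta=\beta(N)>0$. We iterate along the radii $r(1-\sigma^n/2)$, where $0<\sigma<1$ and $\sigma^\beta>1/2$. Since $Z(r)<\infty$, we get $Z(r/2)\leq C\varepsilon_0L$.

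Next put
\[
k_n:=(1-2^{-n})L,\qquad\rho_n:=(1+2^{-n})\frac r4,\qquad Y_n:=L^{-2}\int_{Q_{\rho_n}}(v-k_n)_+^2d\mu .
\]
Then $Y_0\leq C\varepsilon_0^2$ and $\mu(Q_{\rho_n}\cap\{v>k_{n+1}\})\leq4^{n+1}Y_n$. H\"older's inequality, \eqref{eq:cacc} with $k=k_{n+1}$, and $L\geq1$ give
\[
Y_{n+1}\leq C16^nY_n^{2-\frac1q}.
\]
As $2-1/q>1$, we have $Y_n\to0$ if $\varepsilon_0$ is small. Hence $v\leq L$ in $Q_{r/4}$, and $v(x_0,t_0)\leq L$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
Suppose that $v$ is unbounded on $\Omega\times(0,T)$. Fix $t_1\in(0,T)$ and put $L_J:=M(J)-B$. Choose $J_0\geq3$ so large that $e^{-J_0}<t_1$ and
\[
L_J\geq\max\{1,\ M(J)/2,\ 2\varepsilon_0^{-1}|B(0,1)|B\}\qquad\mbox{for }J\geq J_0 .
\]
For such $J$ we have $r_J^2e^{g(L_J+B)}=1$.

Given $J_1>J_0$, there is a point $(x_0,t_0)$ with $t_0>t_1$ and $v(x_0,t_0)>L_{J_1}$. For $J_0\leq J\leq J_1$, Lemma \ref{lem:eps} shows that $\cA_J+|B(0,1)|B>\varepsilon_0L_J$, and therefore $\cA_J\geq\varepsilon_0M(J)/4$. By Lemma \ref{lem:average},
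\[
\sum_{J=J_0}^{J_1}\left(\frac{M(J)}J\right)^p(\log J)^{-\kappa}\leq C
\]
with $C$ independent of $J_1$. Since $M$ is nondecreasing, Lemma \ref{lem:test} gives $I(g)<\infty$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:blowup}}\label{sec:blowup}
Assume $I(g)<\infty$. We construct a solution for $t<0$ that blows up at $t=0$, using the variables
\[
\tau:=-\log(-t),\qquad y:=e^{\tau/2}x,\qquad r:=|y|,\qquad R:=(\log\tau)^{\frac12}.
\]
A function keeps its name in both sets of variables. The subscripts $r$ and $\tau$ denote derivatives in the variables $(r,\tau)$. All estimates below are for large $\tau$.

We begin by choosing the rate at which the origin loses fuel. By Lemma \ref{lem:test}, the function
\[
\ell_0(\tau):=\left(\frac{M(2\tau)}\tau\right)^p(\log\tau)^{-\kappa}
\]
is integrable on $(2,\infty)$. Take a positive nondecreasing function $\omega$ with $\omega(\tau)\to\infty$ such that $\omega\ell_0$ is still integrable. Fix $0<\delta<\min\{1,p-1\}$ and set
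\[
\ell(\tau):=c_0\int_2^\infty\omega(\sigma)\ell_0(\sigma)\frac{\sigma^\delta}{(\sigma+\tau)^{1+\delta}}\,d\sigma,\qquad\tau\geq0,
\]
where $c_0>0$ is fixed below. Then $\ell$ is smooth, positive, decreasing and integrable, and
\begin{equation}\label{eq:ell}
|\ell'(\tau)|\leq\frac{2\ell(\tau)}{2+\tau},\qquad c\tau^{-1-\delta}\leq\ell(\tau)\leq\frac C\tau,\qquad\frac{\ell(\tau)}{\ell_0(\tau)}\to\infty .
\end{equation}
The first bound holds for all $\tau\geq0$, and it implies $\ell(\tau')\asymp\ell(\tau)$ when $\tau'\asymp\tau$. For the last assertion, restrict the integral to $\tau\leq\sigma\leq2\tau$, where $\ell_0(\sigma)\geq c\ell_0(\tau)$.

The function $\varrho(\xi):=(1+|\xi|^2)^{-N/2}\ell(\log(1+|\xi|^2))$ is integrable on $\RN$. We fix $c_0$ so that $\int\varrho\,d\xi=1/4$, and define
\[
h(x,t):=\int_{\RN}\cosh(\xi\cdot x)\,e^{a|\xi|^2t}\varrho(\xi)\,d\xi,\qquad t<0 .
\]
This is a smooth positive radial solution of $\partial_th=a\Delta h$. It increases strictly to $\infty$ with $|x|$, and $h(0,t)\leq1/4$. We call the set $\{1/2\leq h\leq2\}$ the \emph{layer}.

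\begin{lemma}\label{lem:h}
In the layer,
\[
r\asymp R,\qquad e^{-\frac{r^2}{4a}}\asymp\ell(\tau)R^{-N},\qquad h_r\asymp R,\qquad|h_\tau|\leq\frac C\tau,\qquad|h_{r\tau}|\leq\frac{CR}\tau .
\]
\end{lemma}

\begin{proof}
The substitution $\xi=e^{\tau/2}\eta$ gives
\[
h=\int_{\RN}\cosh(r\eta_1)e^{-a|\eta|^2}k(\eta,\tau)\,d\eta,\qquad
k(\eta,\tau):=\frac{\ell(\log(1+e^\tau|\eta|^2))}{(e^{-\tau}+|\eta|^2)^{N/2}} .
\]
If $|\eta|\geq e^{-\tau/4}$, the argument of $\ell$ is at least $\tau/2$, so \eqref{eq:ell} gives $k+\tau|k_\tau|\leq C\ell(\tau)|\eta|^{-N}$. If $|\eta|<e^{-\tau/4}$, then $k+|k_\tau|\leq C|\eta|^{-N}\leq Ce^{-\tau/4}|\eta|^{-N-1}$. If $1\leq|\eta|\leq e^\tau$, the argument of $\ell$ is at most $3\tau+1$. Thus
\[
\begin{aligned}
k+\tau|k_\tau|&\leq C\ell(\tau)|\eta|^{-N}(1+|\eta|^{-1})&&\mbox{for }\eta\neq0,\\
k&\geq c\ell(\tau)|\eta|^{-N}&&\mbox{for }1\leq|\eta|\leq e^\tau .
\end{aligned}
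\]

Put $\tilde h(r,\tau):=h(r,\tau)-h(0,\tau)$ and $E:=\ell(\tau)r^{-N}e^{r^2/(4a)}$. We claim that, for $1\leq r\leq\tau$,
\begin{equation}\label{eq:E}
\tilde h\asymp E,\qquad h_r\asymp rE,\qquad|\tilde h_\tau|\leq\frac{CE}\tau,\qquad|h_{r\tau}|\leq\frac{CrE}\tau .
\end{equation}
The corresponding integrals contain one of the nonnegative factors $\cosh(r\eta_1)-1$ and $\eta_1\sinh(r\eta_1)$. For $|\eta|\leq1$ these factors are at most $r^2e^r|\eta|^2$, which makes the singularity at $\eta=0$ integrable and gives the upper bounds for this region. For $|\eta|>1$ the upper bounds follow from
\[
\pm r\eta_1-a|\eta|^2=\frac{r^2}{4a}-a\left|\eta\mp\frac r{2a}e_1\right|^2 .
\]
The lower bounds follow from the same identity by integrating over the unit ball centered at $(2+r/(2a))e_1$. This proves \eqref{eq:E}. In addition, differentiation in the original formula for $h$ gives
\[
0\leq h_\tau(0,\tau)=\int_{\RN}a|\eta|^2e^{-a|\eta|^2}k\,d\eta\leq C\ell(\tau)\leq\frac C\tau .
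\]

By \eqref{eq:ell} and \eqref{eq:E}, $\tilde h(1,\tau)\to0$ and $\tilde h(\tau,\tau)\to\infty$. In the layer we have $1/4\leq\tilde h\leq2$. Hence $1\leq r\leq\tau$ and $E\asymp1$ there. Since $\log(1/\ell(\tau))\asymp\log\tau$, this gives $r\asymp R$, and the other assertions follow from \eqref{eq:E}.
\end{proof}

Fix $H\in C^\infty(\R)$ such that $H''>0$ on $(1,2)$, $H''=0$ elsewhere, and $H=0$ on $[2,\infty)$. Then $H>0$ and $H'<0$ on $(-\infty,2)$. We have
\begin{equation}\label{eq:defect}
(\partial_t-a\Delta)H(h)=-f_0,\qquad f_0:=aH''(h)|\nabla_xh|^2=e^\tau\Phi,\qquad\Phi:=aH''(h)h_r^2 .
\end{equation}
By Lemma \ref{lem:h},
\begin{equation}\label{eq:Phi}
0\leq\Phi\leq CR^2,\qquad|\Phi_\tau|\leq\frac{CR^2}\tau,\qquad\int_0^\infty\Phi\,dr\asymp R .
\end{equation}

Write $\langle\psi\rangle:=\int_{\RN}\psi(y)G(y,b)\,dy$, and set $m(\tau):=\langle\Phi(\cdot,\tau)\rangle$. This will be the rate at which the temperature grows. From Lemma \ref{lem:h} and \eqref{eq:Phi},
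\[
m(\tau)\asymp R^N\left(\ell(\tau)R^{-N}\right)^{\frac1p}=(\log\tau)^{\frac\kappa p}\ell(\tau)^{\frac1p}.
\]
Therefore \eqref{eq:ell} implies
\begin{equation}\label{eq:m}
c\tau^{-\frac{1+\delta}p}\leq m(\tau)\leq C,\qquad\int_{\tau/2}^\tau m(\sigma)\,d\sigma\asymp\tau m(\tau),\qquad\frac{\tau m(\tau)}{M(2\tau)}\to\infty .
\end{equation}
Since $1+\delta<p$, we have $R^n/\tau=o(m(\tau))$ for every $n$. This is where $a<b$ is essential.

Fix $\tau_0$ so large that the preceding estimates hold for $\tau\geq\tau_0$. If $\Omega$ is a ball, we also require that for $\tau\geq\tau_0$ the layer, viewed in the variable $x$, lies in the ball of half the radius. Let $W\geq0$ solve
\[
\partial_tW-b\Delta W=f_0\quad\mbox{in }\Omega\times(-e^{-\tau_0},0),\qquad W(\cdot,-e^{-\tau_0})=0,
\]
with the Neumann condition, as given by Duhamel's formula. It is smooth and radial.

\begin{lemma}\label{lem:W}
In the layer and at the origin, $W\geq c\tau m(\tau)$. In the layer,
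\[
W_\tau\geq\frac m2,\qquad|W_r|\leq CR,\qquad W_r\leq CR|H'(h)|-\frac{cm}R .
\]
\end{lemma}

\begin{proof}
First let $\Omega=\RN$. Duhamel's formula reads
\[
W(\cdot,\tau)=\int_0^{\tau-\tau_0}S_\sigma\Phi(\cdot,\tau-\sigma)\,d\sigma,\qquad
S_\sigma\psi(y):=\int_{\RN}G\left(e^{-\frac\sigma2}y-z,b(1-e^{-\sigma})\right)\psi(z)\,dz .
\]
Hence
\[
W_\tau(\cdot,\tau)=S_{\tau-\tau_0}\Phi(\cdot,\tau_0)+\int_0^{\tau-\tau_0}S_\sigma\Phi_\tau(\cdot,\tau-\sigma)\,d\sigma .
\]
Comparing the two Gaussian densities in $L^1$ gives
$|S_\sigma\psi(y)-\langle\psi\rangle|\leq C(1+|y|)e^{-\sigma/2}\|\psi\|_\infty$.
Together with \eqref{eq:Phi} and $m'=\langle\Phi_\tau\rangle$, this shows that, for all $r\geq0$,
\begin{equation}\label{eq:Wm}
\left|W-\int_{\tau_0}^\tau m(\sigma)\,d\sigma\right|\leq C(1+r)R^2,\qquad|W_\tau-m(\tau)|\leq\frac{C(1+r)R^2}\tau .
\end{equation}
The bounds on $W$ and $W_\tau$ follow from \eqref{eq:m}.

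Put $e(r):=r^{N-1}e^{-r^2/(4b)}$. The equation for $W$ is $b(eW_r)_r=e\,(W_\tau-\Phi)$. Since $W_r$ is bounded for each $\tau$,
\[
b\,e(r)W_r=\int_r^\infty e\,\Phi\,dr'-\int_r^\infty e\,W_\tau\,dr' .
\]
Let $r$ be in the layer. Then $e$ is decreasing on $[r,\infty)$, and
\[
\int_r^\infty e\,dr'\asymp\frac{e(r)}R,\qquad\int_r^\infty(1+r')e\,dr'\leq Ce(r).
\]
By \eqref{eq:Wm} and $R^3/\tau=o(m)$, we get $\int_r^\infty eW_\tau\,dr'\asymp e(r)m/R$. On the other hand,
\[
0\leq\int_r^\infty e\,\Phi\,dr'\leq CRe(r)\int_r^\infty H''(h)h_r\,dr'=CRe(r)|H'(h)| .
\]
These two estimates give both bounds on $W_r$.

Now let $\Omega$ be a ball. The difference between $W$ and its counterpart in $\RN$ solves the homogeneous heat equation with zero initial data. Its boundary flux is bounded up to $t=0$, because $f_0$ is integrable in space and time and is supported away from $\partial\Omega$. So the difference is bounded, and its first derivatives in $(x,t)$ are bounded near $(0,0)$. In the layer, its derivatives in $r$ and $\tau$ are therefore $O(Re^{-\tau/2})=o(m/R)$, and all the estimates persist.
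\end{proof}

We now define
\begin{equation}\label{eq:uv}
u:=1+H(h)-t=1+H(h)+e^{-\tau},\qquad v:=1+W+t=1+W-e^{-\tau}.
\end{equation}
These functions are positive and satisfy the boundary condition. By \eqref{eq:defect},
\begin{equation}\label{eq:sys}
\partial_tu-a\Delta u=-(1+f_0),\qquad\partial_tv-b\Delta v=1+f_0 .
\end{equation}
The terms $\mp t$ in \eqref{eq:uv} keep the map $\Psi(r,\tau):=(u,v)$ nondegenerate at the outer edge of the layer, where $H(h)$ becomes constant.

\begin{lemma}\label{lem:inj}
Let $\tau_1>\tau_0$ be large, and put $\Sigma:=\{(r,\tau):\tau\geq\tau_1,\ 1\leq h\leq2\}$. Then the Jacobian of $\Psi$ does not vanish on $\Sigma$. Moreover, if $X\in\Sigma$ and $X'=(r',\tau')$ is any point of the domain of $\Psi$ with $\tau'\geq\tau_1$ and $\Psi(X')=\Psi(X)$, then $X'=X$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:h} and \ref{lem:W}, in the layer we have
\begin{equation}\label{eq:jac}
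\begin{aligned}
D:=u_\tau v_r-u_rv_\tau
&=|H'(h)|\left(h_r(W_\tau+e^{-\tau})-h_\tau W_r\right)-e^{-\tau}W_r\\
&\geq R|H'(h)|\left(cm-\frac C\tau-Ce^{-\tau}\right)+\frac{cme^{-\tau}}R>0 .
\end{aligned}
\end{equation}
This proves the first assertion.

Let $r=r_*(\tau)$ be the curve $h=2$. Then $|r_*'|=|h_\tau/h_r|\leq C/(R\tau)$, and so
\[
\frac d{d\tau}W(r_*(\tau),\tau)\geq\frac m2-\frac C\tau>0
\]
for large $\tau$. Also $W(r_*(\tau),\tau)\to\infty$. Thus, if $\tau_1$ is large and $\tau\geq\tau_1$, the value $W(r_*(\tau),\tau)$ is at least as large as all earlier values on this curve.

In the region $\{h>2\}$, the function $W$ solves the homogeneous heat equation with zero initial data. It satisfies the Neumann condition or decays at infinity. The maximum principle gives
\begin{equation}\label{eq:outer}
W(r,\tau)<W(r_*(\tau),\tau)\qquad\mbox{for }r>r_*(\tau),\ \tau\geq\tau_1 .
\end{equation}
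The inequality is strict by the strong maximum principle, since $W_r(r_*(\tau),\tau)<0$.

Enlarge $\tau_1$ so that $H(1)+e^{-\tau_1}<H(1/2)$. Let $X\in\Sigma$, and put $\alpha:=u(X)-1\in(0,H(1/2))$ and $\tau_\alpha:=-\log\alpha$. Within $\{\tau\geq\tau_1\}$, the level set $\{H(h)+e^{-\tau}=\alpha\}$ is as follows.
\begin{itemize}
\item It has no point with $\tau<\tau_\alpha$.
\item For each $\tau>\tau_\alpha$ it has exactly one point, and $1/2<h<2$ there. These points form a smooth curve. Along it $dv/d\tau=D/|u_r|>0$ by \eqref{eq:jac}.
\item If $\tau_\alpha\geq\tau_1$, it also contains the points $(r,\tau_\alpha)$ with $r\geq r_*(\tau_\alpha)$. The curve above then starts at $(r_*(\tau_\alpha),\tau_\alpha)$. By \eqref{eq:outer}, $v$ is strictly smaller at the points with $r>r_*(\tau_\alpha)$ than at this starting point.
\end{itemize}
The point $X$ lies on the curve or is its starting point. Hence $v$ takes the value $v(X)$ at no other point of the level set.
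\end{proof}

\begin{proof}[Proof of Theorem \ref{th:blowup}]
By Lemma \ref{lem:W}, \eqref{eq:Phi} and \eqref{eq:m}, we may take $\tau_1$ so large that, on $\Sigma$,
\begin{equation}\label{eq:size}
v\geq M(2\tau),\qquad1+f_0\leq1+CR^2e^\tau\leq e^{2\tau}\leq e^{g(v)} .
\end{equation}
In particular $v\to\infty$ on $\Sigma$ as $\tau\to\infty$, so $\Psi(\Sigma)$ is closed in $\R^2$.

Let $v_*$ be the maximum of $v$ on $\Sigma\cap\{\tau=\tau_1\}$. Take a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,v_*+1]$ and $\chi=1$ on $[v_*+2,\infty)$. Define $F_1$ on $\R^2$ by
\begin{equation}\label{eq:F1}
F_1(\Psi(X)):=\chi(v(X))f_0(X)
\end{equation}
for $X\in\Sigma$, and by $F_1:=0$ outside $\Psi(\Sigma)$. By Lemma \ref{lem:inj}, $F_1$ is well defined. Moreover \eqref{eq:F1} holds for every $X$ with $\tau\geq\tau_1$, because for $X\notin\Sigma$ we have $f_0(X)=0$ and $\Psi(X)\notin\Psi(\Sigma)$.

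We check that $F_1$ is smooth. It vanishes near every point outside the closed set $\Psi(\Sigma)$. By the choice of $\chi$, it also vanishes near $\Psi(\Sigma\cap\{\tau=\tau_1\})$. Near any other point of $\Psi(\Sigma)$, it is smooth by \eqref{eq:F1} and the inverse function theorem.

Take a smooth function $\chi_0:\R\to[0,1]$ with $\chi_0=0$ on $(-\infty,1/2]$ and $\chi_0=1$ on $[1,\infty)$, and set
\[
F(u,v):=\chi_0(u)\left(1+F_1(u,v)\right).
\]
By \eqref{eq:size}, $0\leq F\leq e^{g(v)}$. For $0\leq u\leq1$ we have $F_1=0$, so $F\leq2u\leq ue^{g(v)}$. Thus $F$ has the required properties.

Finally, choose $\tau_2>\tau_1$ so that $v\geq v_*+2$ on $\Sigma\cap\{\tau\geq\tau_2\}$. For $\tau\geq\tau_2$, the functions \eqref{eq:uv} satisfy $F(u,v)=1+f_0$ everywhere. By \eqref{eq:sys}, they solve the system in \eqref{eq:main} for $-e^{-\tau_2}\leq t<0$. They are positive, smooth, radial, and bounded on compact time intervals. By Lemma \ref{lem:W} and \eqref{eq:m}, $v(0,t)\to\infty$ as $t\uparrow0$. After a translation in time, this is the desired solution, with $T=e^{-\tau_2}$.
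\end{proof}

\end{document}
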